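\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\YY}{\mathcal{Y}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Decoding Ideal Rank-Metric Codes is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ideal code of length $2n$ over $\F_{q^m}$ is specified by one element $h$ of the ring $\F_{q^m}[X]/(P)$, where $P\in\F_q[X]$ has degree $n$. To decode it in the rank metric is to write a given syndrome as $x+hy$, with all coefficients of $x$ and $y$ in an $\F_q$-space of small dimension. This problem underlies the RQC and ROLLO cryptosystems. We show that for every fixed $q$ it is NP-complete under deterministic reductions. The reduction works for any prescribed irreducible $P$ and any $m$, as long as $m$ and $n$ exceed a fixed polynomial in the size of the formula being reduced. In particular both may be prime.
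\end{abstract}

\section{Introduction}\label{Sec:Intro}

The \emph{rank weight} of a vector over $\F_{q^m}$ is the dimension of the $\F_q$-space spanned by its coordinates. In rank syndrome decoding one is given a parity check matrix over $\F_{q^m}$, a syndrome and an integer $r$, and asks for a vector of rank weight at most $r$ with that syndrome. The problem has been approached from two directions.

In complexity theory one allows an arbitrary parity check matrix. Gaborit and Z\'emor~\cite{GZ} proved that the problem is then NP-hard under randomized reductions. Recently Gaborit~\cite{Gaborit} and Gandikota, Jha and Venkitesh~\cite{GJV} gave deterministic reductions. The first applies already to Gabidulin codes of dimension one, and the second to codes of any fixed rational rate.

In encryption schemes one restricts the matrix in order to shorten the public key. RQC~\cite{RQC} and ROLLO~\cite{LRPC}, both second round candidates in the NIST post-quantum process, use \emph{ideal} codes. The parity check matrix of such a code is $(I\mid H)$, where $H$ represents multiplication by an element $h$ of $\F_{q^m}[X]/(P)$. It is described by $n$ field elements rather than $n^2$.

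The hardness results do not reach the codes that the schemes use. Ideal codes are closed under multiplication by $X$, which preserves rank weight, and the reductions above make no provision for this symmetry. The difficulty of decoding ideal codes has therefore been taken as a separate assumption~\cite{RQC,LRPC}. To the best of our knowledge it has remained open whether this problem is NP-hard, even under randomized reductions.

\subsection{Our results and related work}

We settle this question. For every fixed prime power $q$, rank syndrome decoding of ideal $[2n,n]$ codes is NP-complete under deterministic many-one reductions. The reduction does not get to choose the fields: it accepts any irreducible $P$ and any representation of $\F_{q^m}$, provided that $m$ and $n$ are polynomially large (Theorem~\ref{Th:General}). So the problem stays NP-complete when $m$ and $n$ are distinct primes, as they are in the cryptosystems. The same holds for double circulant codes, where $P=X^n-1$, and for every fixed number of blocks. These are worst-case statements. They do not prove the security of any scheme.

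Our starting point is the method that Gopalan, Huang, Jenkins and Yekhanin~\cite{GHJY} used to construct maximally recoverable codes. Their parity checks form a Moore matrix, in which every row is the Frobenius image of the previous one. Frobenius commutes with linear operations over the base field. Hence after any such operation on the columns, chosen by an adversary, the matrix is still a Moore matrix and its rank is easy to determine. In~\cite{GHJY} the adversary chooses an erasure pattern. For us the adversary chooses the space that contains the error.

It is easy to hide an arbitrary matrix inside a convolution. The trouble is that a decoder may use the remaining coordinates of the convolution to cheat. We add to $h$ a copy of the polynomial
$$g(Z)=(Z-\alpha)(Z-\alpha^q)\cdots(Z-\alpha^{q^{b-1}}).$$
Multiples of $g$ satisfy Moore parity checks, so every attempt to cheat leaves a trace of large rank. We use $g$ twice. First it forces the error space to contain nearly all of a space $V$ of our choice. Then it forces the relevant part of the error into the positions where the hidden matrix acts. This argument uses a subfield of $\F_q[X]/(P)$. To treat all $n$ we then imitate it with the exponents $q^j$ replaced by $j$.

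Several ingredients are known. The multiples of $g$ of small degree form a Gabidulin code~\cite{Gabidulin}. Passing from the Hamming metric to the rank metric by scaling coordinates is due to~\cite{GZ}, and was derandomized in~\cite{GJV}. We prove a version of this step that has a gap and holds over all large fields, and we claim no novelty for it. Asking several syndromes to share an error space is the setting of rank support learning~\cite{GHPT}. In the Hamming metric, Berger, Cayrel, Gaborit and Otmani~\cite{BCGO} proved NP-completeness for quasi-cyclic codes with an unbounded number of blocks. With unboundedly many blocks of size one, every code is ideal. Thus the point of our result is that two blocks suffice.

\subsection{Organization}
Section~\ref{Sec:Prelim} defines the problem and prepares the instances that we reduce from. Section~\ref{Sec:Constructions} proves the main proposition and gives two constructions based on it. Section~\ref{Sec:Parameters} discusses the parameters for which hardness follows. Section~\ref{Sec:Open} lists open questions.

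\section{Preliminaries}\label{Sec:Prelim}

The prime power $q$ is fixed throughout. Our notation is as follows.
\begin{itemize}
\item $[N]=\{1,\ldots,N\}$. All intervals are intervals of integers.
\item For an $\F_q$-space $A$ and a finite extension $L$ of $\F_q$, we write $A_L=A\otimes_{\F_q}L$. For instance $(\F_q^N)_L=L^N$ and $\F_q(Z)_L=L(Z)$.
\item For $z\in A_L$, $\supp(z)$ is the smallest subspace $E\subseteq A$ with $z\in E_L$, and $\rk(z)=\dim\supp(z)$. If $z=\sum e_if_i$ with $e_i\in A$ linearly independent and $f_i\in L$, then $\rk(z)$ is the dimension of the $\F_q$-span of the $f_i$. On $L^N$ this is the rank weight.
\item If $L=\F_q(\alpha)$ has degree $\nu$, the \emph{degree} of an element is that of its expression as a polynomial in $\alpha$ of degree below $\nu$.
\end{itemize}
Rank is subadditive and is unchanged by non-zero scalars from $L$. An $\F_q$-linear map $A\to A'$ extends to an $L$-linear map $A_L\to A'_L$, which does not increase rank.

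\begin{definition}\label{Def:IRSD}
An instance of \emph{ideal rank syndrome decoding} (IRSD) consists of irreducible polynomials $Q\in\F_q[T]$ and $P\in\F_q[X]$ of degrees $m$ and $n$, elements $h,s\in K[X]/(P)$, where $K=\F_q[T]/(Q)$, and an integer $r$. It is \emph{solvable} if $s=x+hy$ for some $x,y\in K[X]/(P)$ whose $2n$ coefficients span an $\F_q$-space of dimension at most $r$.
\end{definition}

Clearly IRSD is in NP. Put $F=\F_q[X]/(P)$, so that $K[X]/(P)=K_F=F[T]/(Q)$. From now on we view ring elements as polynomials in $T$. For a field $L$, an element $h\in K_L$ and an $\F_q$-subspace $E\subseteq K$, let
$$M_L(E)=E_L+hE_L .$$
An instance is solvable if and only if $s\in M_F(E)$ for some $E$ of dimension at most $r$.

We need two standard facts. The first one is the basis of~\cite{GHJY}.

\begin{lemma}[{\cite[Lemma 3.51]{LN}}]\label{Lem:Moore}
If $\beta_1,\ldots,\beta_\rho\in L$ are linearly independent over $\F_q$, then the matrix $\big(\beta_i^{q^j}\big)$, where $i\in[\rho]$ and $j$ runs over any $\rho$ consecutive non-negative integers, is invertible.
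\end{lemma}

The second one is a simple form of Siegel's lemma. It lets us ignore reduction modulo the defining polynomial of a field.

\begin{lemma}\label{Lem:Siegel}
Let $L=\F_q(\alpha)$ have degree $\nu$, and let $A\subseteq L$ be an $\F_q$-subspace with $\delta\cdot\dim A<\nu$. There is a non-zero $\lambda\in L$ such that all elements of $\lambda A$ have degree below $\nu-\delta$.
\end{lemma}
\begin{proof}
Require the top $\delta$ coefficients of $\lambda e$ to vanish for each $e$ in a basis of $A$. These are fewer than $\nu$ homogeneous linear equations in the $\nu$ coefficients of $\lambda$.
\end{proof}

We now describe the instances that we reduce from.

\begin{definition}\label{Def:Gap}
Let $G\in L^{N\times k}$, $t\in L^N$, and let $w\geq 0$ be an integer. The triple $(G,t,w)$ is \emph{near} if $\rk(t-G\eta)\leq w$ for some $\eta\in L^k$. It is \emph{far} if $\rk(t-G\eta)>2w+k$ for all $\eta\in L^k$.
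\end{definition}

\begin{lemma}\label{Lem:Gap}
A deterministic polynomial time algorithm maps a Boolean formula $\Phi$ to integers $w,\nu_0\leq|\Phi|^{O(1)}$, a matrix $G$ and a vector $t$ with entries in $\F_q[X]$ of degree below $\nu_0$, such that the following holds. For every field $L=\F_q(\alpha)$ of degree $\nu\geq\nu_0$, the substitution $X=\alpha$ makes $(G,t,w)$ near if $\Phi$ is satisfiable, and far otherwise.
\end{lemma}
\begin{proof}
By the theorem of Arora, Babai, Stern and Sweedyk~\cite{ABSS} (see also~\cite{DMS}), we can compute $G_0\in\F_q^{N_0\times k}$, $t_0\in\F_q^{N_0}$ and $w_0\leq N_0$ such that the Hamming distance from $t_0$ to the column span of $G_0$ is at most $w_0$ if $\Phi$ is satisfiable, and exceeds $2w_0$ otherwise. Let $J=N_0^2+k+1$, and let $p_1<\cdots<p_{N_0}$ be the first $N_0$ primes above $J$. To obtain $(G\mid t)$, replace row $i$ of $(G_0\mid t_0)$ by its $J$ multiples by $X^{jp_i}$, $0\leq j<J$. Set $w=Jw_0$, $\delta=Jp_{N_0}$ and $\nu_0=N_0\delta+1$.

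Let $\eta\in L^k$, and let $z=t_0-G_0\eta$ have Hamming weight $\sigma$. The coordinates of $t-G\eta$ are the elements $z_i\alpha^{jp_i}$, so its rank is at most $J\sigma$. This settles the satisfiable case.

If $\Phi$ is unsatisfiable then $\sigma\geq 2w_0+1$, as one sees by applying to $z$ an $\F_q$-linear map $L\to\F_q$ that fixes $\F_q$. By Lemma~\ref{Lem:Siegel} we may scale $z$ so that all $z_i$ have degree below $\nu-\delta$. For $z_i\neq0$ the degrees of the elements $z_i\alpha^{jp_i}$ then form a $J$-term progression with difference $p_i$. Two such progressions share at most one term, because their differences are distinct primes above $J$. Elements of distinct degrees are independent. Hence
$$\rk(t-G\eta)\geq J\sigma-\tbinom{\sigma}{2}\geq J(2w_0+1)-N_0^2=2w+k+1.\qedhere$$
\end{proof}

\section{Code constructions}\label{Sec:Constructions}

In this section we turn a triple $(G,t,w)$ over a field $L$ into an ideal code. At first we allow several syndromes that have to be decoded with a common space $E$. We merge them into one afterwards. The construction needs a polynomial of the following kind.

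\begin{definition}\label{Def:Spreading}
A polynomial $g\in L[Z]$ of degree $b$ is \emph{spreading} if $\rk(g\varphi)>b$ for every non-zero $\varphi\in L(Z)$ that satisfies at least one of these conditions:
\begin{enumerate}
\item[(i)] $\varphi$ is a polynomial of degree at most $b$;
\item[(ii)] $\rk(\varphi)\leq b$.
\end{enumerate}
\end{definition}

Let $G=(G_{ij})$ have rows $i\in[N]$ and columns $0\leq j<k$. Set
$$d=(N+1)k,\qquad D=10d,\qquad b=(Nk+2)(2w+k+1),\qquad \delta=(b+1)D,$$
and let $a_i=d+ik$ for $i\in[N]$. Given a spreading polynomial $g$ of degree $b$, define
\begin{equation}\label{Eq:h}
h=T^{4d}g(T^D)+\sum_{i,j}G_{ij}T^{d+ik-j},\qquad s_0=\sum_i t_iT^{a_i}.
\end{equation}
Let $V$ be the $\F_q$-span of the following monomials:
\begin{enumerate}
\item $T^j$ for $0\leq j<k$;
\item $T^a$ for $a\in[d,2d)\setminus\{a_1,\ldots,a_N\}$;
\item $T^{4d+j+lD}$ for $0\leq j<k$ and $0\leq l\leq b$.
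\end{enumerate}
These monomials, as well as $h$ and $s_0$, have degree below $\delta$. Put $r=\dim V+w$ and $\ell=2\dim V+1$. Let $s_1,\ldots,s_{\ell-1}$ list the elements $v$ and $hv$, where $v$ runs over the monomials above. Finally let $K=\F_q[T]/(Q)$ be any field of degree
$$m>2r\delta,$$
and regard $V$ as a subspace of $K$ and $h,s_0,\ldots,s_{\ell-1}$ as elements of $K_L$. Both of our constructions rest on the next statement.

\begin{proposition}\label{Prop:Main}
If $(G,t,w)$ is near, then some subspace $E\subseteq K$ of dimension at most $r$ has $s_0,\ldots,s_{\ell-1}\in M_L(E)$. If $(G,t,w)$ is far, then no such subspace exists.
\end{proposition}
\begin{proof}
Suppose $\rk(t-G\eta)\leq w$, and let $y=\sum_j\eta_jT^j\in V_L$. The first term of $h$ multiplied by $y$ involves only monomials of type 3. The second term multiplied by $y$ has all exponents in $[d,2d)$, and its coefficient at $T^{a_i}$ is $(G\eta)_i$. Therefore $s_0-hy\in z+V_L$, where $z=\sum_i(t-G\eta)_iT^{a_i}$. The space $E=V+\supp(z)$ is as required.

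Conversely, let $E$ be such a subspace. Put $U=E+V$ and $u=\dim U-\dim V$. We show in three steps that the triple is not far.

We will split rational functions according to exponents modulo $D$. We have $L(T)=\bigoplus_{a=0}^{D-1}T^aL(T^D)$. For $z\in L(T)$ and any integer $a$, define $z_a\in L(Z)$ by requiring that $T^az_a(T^D)$ be the summand of $z$ in $T^aL(T^D)$. The map $z\mapsto z_a$ extends an $\F_q$-linear map $\F_q(T)\to\F_q(Z)$, so it does not increase rank. By~\eqref{Eq:h},
\begin{equation}\label{Eq:Component}
(hy)_{a+4d}=g\,y_a+\sum_{i,j}G_{ij}\,y_{a+3d-ik+j}.
\end{equation}
Note that $1\leq ik-j\leq Nk<d$ in this sum.

\medskip\noindent\emph{Step 1: $u\leq 2w+k$.}
By the choice of $s_1,\ldots,s_{\ell-1}$ we have $M_L(U)=M_L(E)$, and this space has dimension at most $2r$ over $L$. The kernel of the map $(x,y)\mapsto x+hy$ on $U_L\times U_L$ is isomorphic to $\YY=\{y\in U_L: hy\in U_L\}$. Thus $\dim\YY\geq 2\dim U-2r=2u-2w$. Let $V'$ be the span of the monomials of types 2 and 3. It has codimension $u+k$ in $U$, so $\YY'=\YY\cap V'_L$ satisfies
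\begin{equation}\label{Eq:Lower}
\dim\YY'\geq u-2w-k.
\end{equation}

Let $y\in V'_L$ be non-zero. The product $hy$ has degree below $2\delta<m$, so no reduction modulo $Q$ occurs in it. Take the largest $a\in[0,D)$ with $y_a\neq0$. Then $a<5d$, and $y_a$ is a polynomial of degree at most $b$. All indices in the sum in~\eqref{Eq:Component} lie strictly between $a$ and $D$, so $(hy)_{a+4d}=gy_a$. By Definition~\ref{Def:Spreading}(i),
\begin{equation}\label{Eq:Distance}
\rk(hy)>b\qquad\text{for all non-zero } y\in V'_L.
\end{equation}

Modulo $D$, the exponents of $h$ and of $V'$ lie in $[d,2d)\cup[4d,5d)$, and the only exponent of $h$ in the second interval is $4d$. Hence $hV'_L\subseteq W_L$, where $W$ is spanned by the monomials of degree below $2\delta$ whose exponents lie in $[2d,4d)\cup[5d,9d)$ modulo $D$. We have $W\cap V=0$, so $\dim(W\cap U)\leq u$. Multiplication by $h$ maps $\YY'$ into $(W\cap U)_L$. By~\eqref{Eq:Distance} this map is injective, and its image meets $A_L$ trivially whenever $A\subseteq W\cap U$ has dimension at most $b$. Therefore
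$$\dim\YY'\leq\max\{0,\,u-b\}.$$
As $b>2w+k$, this is compatible with~\eqref{Eq:Lower} only if $u\leq 2w+k$.

\medskip\noindent\emph{Step 2: passing to rational functions.}
Write $s_0=x+hy$ with $x,y\in U_L$. Since $\dim U\leq 2r$, Lemma~\ref{Lem:Siegel} gives a non-zero $\lambda\in K$ such that all elements of $\lambda U$ have degree below $m-\delta$. This includes $\lambda$ itself, because $1\in U$. Denote by $[e]$ the representative of $e\in K_L$ of degree below $m$. The polynomials $[\lambda]s_0$ and $[\lambda x]+h[\lambda y]$ have degree below $m$ and agree modulo $Q$, so they are equal. The map $e\mapsto[\lambda e]/[\lambda]$ is an $\F_q$-linear embedding of $U$ into $\F_q(T)$, and it fixes every monomial of $V$. Replacing $U$, $x$ and $y$ by their images, we may assume that
$$V\subseteq U\subseteq\F_q(T),\qquad \dim U/V=u,\qquad x,y\in U_L,\qquad s_0=x+hy\ \text{ in } L(T).$$

\medskip\noindent\emph{Step 3: reading off $\eta$.}
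Call an integer $a$ \emph{light} if its residue modulo $D$ is outside $[4d,4d+k)$. For a light $a$, at most one monomial of $V$ has exponent congruent to $a$. So $\rk(z_a)\leq u+1$ for all $z\in U_L$. We claim that
\begin{equation}\label{Eq:Vanish}
y_a=0\qquad\text{if }\ a\in(-d,d)\setminus[0,k)\ \text{ or }\ a\in\{a_1-4d,\ldots,a_N-4d\}.
\end{equation}
In both cases $a$, $a+4d$ and all the numbers $a+3d-ik+j$ are light. Indeed, in the first case $a+4d$ lies in $(3d,5d)\setminus[4d,4d+k)$, and the numbers $a+3d-ik+j$ lie in $(d,4d)$. In the second case $a$ lies in $[-3d,-2d)$, $a+4d$ lies in $[d,2d)$, and the numbers $a+3d-ik+j$ lie in $(-d,d)$. Now~\eqref{Eq:Component} gives
$$g\,y_a=(s_0)_{a+4d}-x_{a+4d}-\sum_{i,j}G_{ij}\,y_{a+3d-ik+j}.$$
The first term on the right has rank at most one. Hence $\rk(gy_a)\leq(Nk+2)(u+1)\leq b$ by Step 1. Also $\rk(y_a)\leq u+1\leq b$. Definition~\ref{Def:Spreading}(ii) forces $y_a=0$, which proves~\eqref{Eq:Vanish}.

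Next apply~\eqref{Eq:Component} with $a=a_i-4d$ and use~\eqref{Eq:Vanish}:
$$t_i=x_{a_i}+g\,y_{a_i-4d}+\sum_{i',j}G_{i'j}\,y_{(i-i')k+j}=x_{a_i}+\sum_jG_{ij}\,y_j .$$
Let $\pi:\F_q(Z)\to\F_q$ be an $\F_q$-linear map with $\pi(1)=1$, extended $L$-linearly, and put $\eta_j=\pi(y_j)\in L$. Then $t-G\eta$ is the image of $x$ under the map $z\mapsto(\pi(z_{a_i}))_{i\in[N]}$. This map vanishes on $V$, so it sends $U$ to a subspace of $\F_q^N$ of dimension at most $u$. Thus $\rk(t-G\eta)\leq u\leq 2w+k$, and the triple is not far.
\end{proof}

Two tasks remain: to find a spreading polynomial, and to merge the $\ell$ syndromes. For the rest of the section fix a formula $\Phi$ and let $G,t,w,\nu_0$ be given by Lemma~\ref{Lem:Gap}. The numbers $b,\delta,r,\ell$ then depend only on $\Phi$ and are polynomially bounded.

\subsection{Basic construction}\label{Sec:Basic}

\begin{lemma}\label{Lem:Frobenius}
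Let $L=\F_q(\alpha)$ have degree at least $2b+1$. Then $g=\prod_{j=0}^{b-1}(Z-\alpha^{q^j})$ is spreading.
\end{lemma}
\begin{proof}
We use the identity $e(\alpha^{q^j})=e(\alpha)^{q^j}$, valid for every $e\in\F_q(Z)$ without a pole at $\alpha$.

(i) Suppose $\deg\varphi\leq b$ and $g\varphi$ has rank $\rho$ with $1\leq\rho\leq b$. Write $g\varphi=\sum_{i=1}^\rho e_if_i$, where the $e_i\in\F_q[Z]$ are independent and have degree at most $2b$, and the $f_i\in L$ are non-zero. The values $e_i(\alpha)$ are independent over $\F_q$, since $\alpha$ has degree above $2b$. Evaluating at the roots of $g$ gives $\sum_ie_i(\alpha)^{q^j}f_i=0$ for $0\leq j<\rho$. This contradicts Lemma~\ref{Lem:Moore}.

(ii) For a non-zero $z\in L(Z)$, let $v_j(z)$ be its order of vanishing at $\alpha^{q^j}$. Let $\mu(z)$ be the least order of vanishing at $\alpha$ of a non-zero element of $\supp(z)$. We claim that if $\rk(z)\leq b$, then the minimum of $v_j(z)$ over any $b$ consecutive values of $j$ equals $\mu(z)$.

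Multiplying $z$ by a power of the minimal polynomial of $\alpha$ shifts $\mu(z)$ and all $v_j(z)$ by the same amount. So we may assume $\mu(z)=0$, and then all $v_j(z)\geq0$. Choose a basis $e_1,e_2,\ldots$ of $\supp(z)$ such that $e_1(\alpha),\ldots,e_\rho(\alpha)$ are independent and the remaining $e_i$ vanish at $\alpha$. Here $1\leq\rho\leq b$. Write $z=\sum e_if_i$, with all $f_i\neq0$. Then $z(\alpha^{q^j})=\sum_{i\leq\rho}e_i(\alpha)^{q^j}f_i$. By Lemma~\ref{Lem:Moore} this cannot vanish for $\rho$ consecutive values of $j$, and the claim follows.

Now suppose that $\varphi\neq0$ and that both $\varphi$ and $g\varphi$ have rank at most $b$. For $j\in[0,b)$ we have $v_j(g\varphi)=v_j(\varphi)+1$, so $\mu(g\varphi)=\mu(\varphi)+1$. For $j\in[b,2b)$ we have $v_j(g\varphi)=v_j(\varphi)$, so $\mu(g\varphi)=\mu(\varphi)$. This is a contradiction.
\end{proof}

\begin{theorem}\label{Th:Basic}
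Let $\nu\geq\max\{\nu_0,2b+1\}$ be a prime. Given $\Phi$ and irreducible polynomials $Q$ and $P$ of degrees $m>2r\delta$ and $n\geq\ell\nu$, with $\nu\mid n$, one can compute in deterministic polynomial time $h$ and $s$ such that $(Q,P,h,s,r)$ is solvable if and only if $\Phi$ is satisfiable.
\end{theorem}
\begin{proof}
The subfield $L\subseteq F$ of degree $\nu$ is the kernel of the linear map $f\mapsto f^{q^\nu}-f$, so we can compute it. Any $\alpha\in L\setminus\F_q$ generates it. Substitute $\alpha$ into $G$ and $t$, take $g$ from Lemma~\ref{Lem:Frobenius}, and define $h,s_0,\ldots,s_{\ell-1}\in K_L$ as above. Put $s=\sum_{c=0}^{\ell-1}X^cs_c$. The powers $X^c$ with $0\leq c<n/\nu$ form a basis of $F$ over $L$. Since $h\in K_L$, we have $M_F(E)=\bigoplus_cX^cM_L(E)$ for every $E$. Hence $s\in M_F(E)$ if and only if all $s_c\in M_L(E)$. Lemma~\ref{Lem:Gap} and Proposition~\ref{Prop:Main} complete the proof.
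\end{proof}

\subsection{Construction for arbitrary degrees}\label{Sec:General}

When $n$ is prime there is no subfield to work with. We can still keep the syndromes apart by placing them at widely spaced powers of $X$, but for this all coefficients of $h$ must have small degree in $X$. The roots $X^{q^j}$ are too large, so we use the roots $X^j$. In place of Lemma~\ref{Lem:Moore} we use a Newton polygon argument. Let $\beta=b(b+1)/2$.

\begin{lemma}\label{Lem:Powers}
If $n>(b+1)\beta$, then $g=\prod_{j=1}^{b}(Z-X^j)\in F[Z]$ is spreading.
\end{lemma}
\begin{proof}
In both cases of Definition~\ref{Def:Spreading} we have $\rk(\varphi)\leq b+1$. After multiplying $\varphi$ by a power of $Z$, we can expand it as a power series in $Z$. Its coefficients span an $\F_q$-space of dimension at most $b+1$. By Lemma~\ref{Lem:Siegel} we may scale $\varphi$ so that they all have degree below $n-\beta$. The coefficients of $g$ have degree at most $\beta$. So the product $z=g\varphi=\sum_lz_lZ^l$ can be computed in $\F_q[X][[Z]]$, and every $z_l$ has degree below $n$.

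For $\omega\in[b+1]$ give weight $1$ to $X$ and weight $\omega$ to $Z$. For a non-zero series $f=\sum_lf_lZ^l$, let $I_\omega(f)$ be the degree in $Z$ of its part of lowest weight. Equivalently, $I_\omega(f)$ is the largest $l$ that minimizes $\ord(f_l)+\omega l$, where $\ord$ is the order of vanishing at $X=0$. This index is non-increasing in $\omega$. It is additive under products, because parts of lowest weight multiply. As $I_\omega(g)=b+1-\omega$, the indices $I_\omega(z)$ are strictly decreasing in $\omega$.

Let $\omega<\omega'$, $l=I_\omega(z)$ and $l'=I_{\omega'}(z)$. From $\ord(z_l)+\omega l\leq\ord(z_{l'})+\omega l'$ and $l>l'$ we get $\ord(z_l)<\ord(z_{l'})$. Thus $z$ has $b+1$ non-zero coefficients with distinct orders. They are linearly independent in $F$, so $\rk(g\varphi)\geq b+1$.
\end{proof}

\begin{theorem}\label{Th:General}
There is a polynomial $p$, depending only on $q$, with the following property. Given a formula $\Phi$ and any irreducible polynomials $Q$ and $P$ of degrees $m,n\geq p(|\Phi|)$, one can compute in deterministic polynomial time $h$, $s$ and $r\leq p(|\Phi|)$ such that $(Q,P,h,s,r)$ is solvable if and only if $\Phi$ is satisfiable.
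\end{theorem}
\begin{proof}
Let $\kappa=\max\{\nu_0,\beta\}$ and $\Delta=(2r+1)\kappa+1$. Choose $p$ so that $m>2r\delta$ and $n\geq\ell\Delta$, and so that $p(|\Phi|)\geq r$. Since $r\geq b+1$, we have $n\geq\nu_0$ and $n>(b+1)\beta$. Take $L=F$ and $\alpha=X$, take $g$ from Lemma~\ref{Lem:Powers}, and put $s=\sum_{c=0}^{\ell-1}X^{c\Delta}s_c$. By Lemma~\ref{Lem:Gap} and Proposition~\ref{Prop:Main}, it suffices to show that if $\dim E\leq r$ and $s\in M_F(E)$, then all $s_c\in M_F(E)$.

Identify $K_F$ with $F^m$ through the basis $1,T,\ldots,T^{m-1}$. The space $M_F(E)$ is spanned by the vectors $e$ and $he$, where $e$ runs over a basis of $E$. The coordinates of these vectors, and of all $s_c$, are polynomials in $X$ of degree at most $\kappa$. Choose among the spanning vectors a basis of $M_F(E)$, and let $B$ be the matrix with these $\tau\leq2r$ columns.

Fix any $\tau+1$ rows, and let $\mu_c\in\F_q[X]$ be the corresponding minor of $(B\mid s_c)$. It has degree at most $(2r+1)\kappa<\Delta$. The corresponding minor of $(B\mid s)$ is $\sum_cX^{c\Delta}\mu_c$. This polynomial has degree below $n$ and vanishes modulo $P$, so it is zero. Its summands have no monomials in common, so every $\mu_c$ is zero. Since the rows were arbitrary, every $s_c$ lies in the column span of $B$.
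\end{proof}

\section{Parameters of hard instances}\label{Sec:Parameters}

Theorem~\ref{Th:Basic} allows a smaller $n$, while Theorem~\ref{Th:General} places no arithmetic condition on it. In neither theorem does the bound on one of $m,n$ depend on the other. Over a fixed finite field, an irreducible polynomial of any given degree can be constructed deterministically in time polynomial in the degree~\cite{Shoup}. We obtain the result announced in the introduction.

\begin{corollary}\label{Cor:Main}
For every prime power $q$, IRSD is NP-complete under deterministic many-one reductions. It remains so if $m$ and $n$ are required to be distinct primes, and also if they are required to be equal.
\end{corollary}

The result extends to the related families of codes.

\begin{corollary}\label{Cor:Other}
For every prime power $q$ the following problems are NP-complete:
\begin{enumerate}
\item The problem of Definition~\ref{Def:IRSD} with $P$ replaced by $X^n-1$, where $n$ is prime.
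\item For any fixed $c\geq2$, rank syndrome decoding of ideal $[cn,n]$ codes, that is, solving $x_i+h_iy=s_i$ for all $i\in[c-1]$ with $(x_1,\ldots,x_{c-1},y)$ of rank weight at most $r$.
\end{enumerate}
\end{corollary}
\begin{proof}
For the first problem let $n_1=p(|\Phi|)$. The integer $q\prod_{1\leq j<n_1}(q^j-1)$ has $O(n_1^2)$ prime divisors. So we can find a prime $n$ of polynomial size that does not divide it. Then $X^n-1$ is square-free and has an irreducible factor $P$ of degree at least $n_1$, which Berlekamp's deterministic algorithm finds~\cite[Chapter 4]{LN}. Write $\F_q[X]/(X^n-1)=F\times F'$ with $F=\F_q[X]/(P)$. Take $h,s,r$ from Theorem~\ref{Th:General}, and extend $h$ and $s$ by zero on $F'$. A solution over $F$ extends by zero, and a solution over $F\times F'$ projects to $F$. Neither operation enlarges the space $E$.

For the second problem set $h_i=s_i=0$ for $i\geq2$.
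\end{proof}

\section{Open questions}\label{Sec:Open}

We have shown that the ideal structure does not make rank decoding easy in the worst case, unless $\mathrm{P}=\mathrm{NP}$. Several neighbouring questions are not answered by our method.

\begin{enumerate}
\item Is it NP-hard to compute the minimum rank distance of an ideal $[2n,n]$ code? This is the worst-case form of key recovery for ideal low rank parity check codes~\cite{LRPC}. Our reduction uses the syndrome to fix the space $V$, and in this problem there is no syndrome.

\item Most of the weight $r$ in our instances is spent on $V$, so the reduction gives no constant factor gap. Is the least weight of a solution NP-hard to approximate within every constant factor?

\item Our elements $h$ are highly structured, whereas cryptosystems need hardness for random $h$. Is there a reduction from worst-case to average-case decoding of ideal codes, in any range of parameters where the former is plausibly hard?
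\end{enumerate}

\end{document}
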